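\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{redrule}{Rule}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bG}{\bar{G}}
\newcommand{\bX}{\bar{X}}
\begin{document}

\title{Contracting graphs to minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The $\C$-{\sc Contraction} problem asks whether an $n$-vertex graph can be turned into a member of the class $\C$ by contracting at most $k$ edges. Heggernes, van 't Hof, L\'ev\^eque, Lokshtanov and Paul solved it in single-exponential time for paths and for trees, and showed that the first case has a polynomial kernel while the second is unlikely to have one. We settle both questions for all minor-closed classes. Our main result is a deterministic algorithm with running time $2^{O(k)}n^{O(1)}$ for every minor-closed class $\C$. The best published bound was $2^{k^c}n^2$, with $c$ depending on $\C$, and even for planar graphs it was $2^{O(k^9)}n^2$. We also prove a dichotomy for kernels: unless NP $\subseteq$ coNP/poly, the problem for a proper minor-closed class has a polynomial kernel if and only if the class excludes some star.
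\end{abstract}

\section{Introduction}

Fix a graph class $\C$. An instance of $\C$-{\sc Contraction} consists of a graph $G$ and an integer $k$, and we must decide whether contracting at most $k$ edges of $G$ can produce a graph in $\C$. The problem is NP-complete for many classes~\cite{AH83}. Its parameterized study began with two papers of Heggernes et al., one on bipartite graphs~\cite{HHLP13} and one on paths and trees~\cite{HHLLP14}. The latter gave algorithms with running time $2^{O(k)}n^{O(1)}$ for both targets. It also found a contrast between them: contraction to a path has a linear vertex kernel, whereas contraction to a tree has no polynomial kernel unless NP $\subseteq$ coNP/poly. Tractability cannot be taken for granted here, since contraction to chordal graphs is W[2]-hard~\cite{CG13,LMS13}.

Forests and disjoint unions of paths are two of the simplest classes closed under taking minors, and it is natural to ask how far these results extend. Single-exponential algorithms have been found for a few classes close to forests, such as cacti~\cite{KMT23} and trees with a fixed number of extra edges~\cite{AST19}. Polynomial kernels are known for trees and cacti with few leaves~\cite{AKST21}, and for connected graphs of maximum degree two~\cite{BGHP14}. For richer classes the known bounds are much weaker. Golovach, van 't Hof and Paulusma~\cite{GHP13} proved that contraction to planar graphs is fixed parameter tractable. Morelle, Sau and Thilikos~\cite{MST25} gave an algorithm with running time $2^{k^c}n^2$ for every minor-closed class, where $c$ is a very large constant depending on the class, and one with running time $2^{O(k^9)}n^2$ for graphs of bounded genus.

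We show that $\C$-{\sc Contraction} can be solved deterministically in time $2^{O(k)}n^{O(1)}$ for \emph{every} minor-closed class $\C$ (Theorem~\ref{thm:main}). This covers planar graphs, graphs on any fixed surface, graphs of bounded treewidth, and $H$-minor-free graphs for any fixed $H$. We also determine exactly when there is a polynomial kernel (Theorem~\ref{thm:kernel}): the dividing line between paths and trees is, in general, whether the class contains all stars. In particular, contraction to planar graphs has no polynomial kernel unless NP $\subseteq$ coNP/poly.

Contraction includes vertex deletion as a special case (see Section~\ref{sec:concl}), and it brings two difficulties of its own. First, yes-instances can be dense, because a few contractions may collapse one side of a large complete bipartite graph. Second, the solution may have to solve a {\sc Set Cover} instance using vertices from the middle of a large grid, so we cannot assume that it stays away from any particular place.

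The algorithm has three steps. In Section~\ref{sec:merge} we show that any dense part of the input reveals vertices that the solution must merge, at a constant branching cost per merge. In Section~\ref{sec:tw} we reduce the treewidth to $O(k)$, using a variant of Baker's shifting technique~\cite{Baker94} that preserves an arbitrary unknown solution. Jansen, Lokshtanov and Saurabh~\cite{JLS14} used a reduction to treewidth $O(k)$, obtained differently, for vertex deletion to planar graphs. In Section~\ref{sec:codes} we show that partial solutions have only $2^{O(k)}$ different behaviors. This step builds on Baste, Sau and Thilikos~\cite{BST23}, who combined irrelevant vertices~\cite{RS95} with protrusion decompositions~\cite{BFLPST16} to shrink a graph with $t$ boundary vertices to size $O(t)$. That yields $2^{O(t\log t)}$ behaviors, the logarithm being the cost of naming the boundary vertices. We avoid this cost by fixing a forest in advance and never deleting its edges. The names can then be recovered from the forest.

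\section{Definitions and notation}
\label{sec:def}

Graphs are finite and simple. Loops and parallel edges that arise from identifying vertices are discarded. For a vertex set $Z$, we write $N(Z)$ for the set of vertices outside $Z$ with a neighbor in $Z$, and we call $Z$ \emph{connected} if it induces a connected graph. For an edge set $S$ of $G$, we write $V(S)$ for the set of its ends and $G/S$ for the result of contracting it. The \emph{witness sets} of $S$ are the vertex sets of the components of $(V(G),S)$. A \emph{solution} is a set $S$ of at most $k$ edges with $G/S\in\C$. We assume $k\ge1$. A \emph{polynomial kernel} is a polynomial time algorithm that outputs an equivalent instance of size $k^{O(1)}$.

From now on $\C$ is a fixed non-empty minor-closed class that is \emph{proper}, that is, it does not contain all graphs. All constants may depend on $\C$. There is a constant $h\ge4$ such that $\C$ is characterized by excluded minors on at most $h$ vertices~\cite{RS04}, and membership can be tested in polynomial time~\cite{RS95}. The graphs in $\C$ are $K_h$-minor-free. We fix an integer $\delta\ge1$ such that all $K_h$-minor-free graphs are $\delta$-degenerate.

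A \emph{bramble} is a family of connected sets, any two of which intersect or are adjacent. Its \emph{order} is the least size of a set meeting all of them. A graph has treewidth at least $w$ if and only if it has a bramble of order greater than $w$~\cite{ST93}.

A \emph{graph with boundary $B$} is a graph together with a map, not necessarily injective, from the label set $B$ to its vertices. If $B\subseteq V(\Gamma)$, then $\Gamma$ and $\Gamma/S$ are graphs with boundary $B$ in the obvious way. We form $\Gamma_1\oplus\Gamma_0$ from the disjoint union by identifying vertices with a common label. We call $\Gamma_1$ and $\Gamma_2$ \emph{equivalent} if $\Gamma_1\oplus\Gamma_0\in\C\Leftrightarrow\Gamma_2\oplus\Gamma_0\in\C$ for all $\Gamma_0$. Equivalence is preserved by gluing on a common graph, by identifying boundary vertices, and by forgetting labels.

The \emph{type} of $\Gamma$ records which labels share a vertex, and lists the minors of $\Gamma$ on at most $|B|+h$ vertices that are rooted at the boundary vertices. A model of a graph on $h$ vertices in $\Gamma\oplus\Gamma_0$ restricts to such a rooted minor, so graphs of the same type are equivalent. When $|B|$ is bounded, the number of types is bounded and the type can be computed in polynomial time~\cite{RS95}.

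We use walls as in~\cite{RS95}. The \emph{compass} of a wall $W$ in a graph $J$ consists of the vertices of the perimeter of $W$ and of the component of $J$ minus the perimeter that contains the rest of $W$. The compass is connected, and a connected set that avoids $W$ and meets the compass is contained in it. The wall is \emph{flat} if its compass does not contain two disjoint paths joining the two pairs of opposite corners.

In $K_h$-minor-free graphs, treewidth and the largest wall are within a constant factor of each other~\cite{DH08}, and both can be approximated within a constant factor in polynomial time~\cite{DHK05}. The Flat Wall Theorem, in the version of~\cite{KTW18}, loses only another constant factor. Cutting the flat wall into subwalls gives the following statement.

\begin{proposition}[\cite{DH08,DHK05,KTW18}]
\label{prp:walls}
There is a constant $a_0$, and for every $r$ a constant $c$, with the following property. Given a $K_h$-minor-free graph $J$, a subgraph $J_1$ and an integer $M\ge1$, one can find in polynomial time either a tree decomposition of $J_1$ of width at most $c\sqrt M$, or a set $A$ of at most $a_0$ vertices and $M$ flat $r$-walls of $J-A$ that are contained in $J_1$ and have pairwise disjoint compasses.
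\end{proposition}

The next statement is the irrelevant vertex theorem of Baste, Sau and Thilikos~\cite[Section~5]{BST23}, which applies to the compass of the central part of a homogeneous flat wall. A homogeneous subwall can be found in polynomial time by the procedure of~\cite{SST24}, with folios computed by~\cite{GKMW11}.

\begin{proposition}[\cite{BST23,SST24}]
\label{prp:irr}
For all $a$ and $q$ there is an $r$ with the following property. Given a graph $\Gamma$, a set $A$ of at most $a$ vertices, and a flat $r$-wall $W$ of $\Gamma-A$ with compass $K$, one can find in polynomial time a flat $q$-wall of $\Gamma-A$ with compass $K'\subseteq K$ such that the following holds. If $\Gamma^*$ arises from $\Gamma[K\cup A]$ by adding vertices and edges, and the new edges meet $K$ only in the perimeter of $W$, then $\Gamma^*$ and $\Gamma^*-K'$ have the same minors on at most $h$ vertices.
\end{proposition}

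We need a version that allows the vertices of $A$ to be identified.

\begin{lemma}
\label{lem:cycle}
For every $a$ there is an $r$ with the following property. Given a graph $\Gamma$, a set $A$ of at most $a$ vertices, and a flat $r$-wall of $\Gamma-A$ with compass $K$, one can find in polynomial time a cycle in $\Gamma[K]$ such that, for each edge $e$ of the cycle, $\Gamma-e$ and $\Gamma$ are equivalent with boundary $V(\Gamma)\setminus K$.
\end{lemma}

\begin{proof}
Go through the boundedly many partitions of $A$. For each one, identify the vertices within its blocks and apply Proposition~\ref{prp:irr} to the wall produced in the previous step. For large $r$ we end with a wall whose compass lies in all the earlier compasses. Take any cycle of this wall. Every graph $\Gamma\oplus\Gamma_0$ identifies the vertices of $A$ according to some partition, and is one of the graphs $\Gamma^*$ for that step. Deleting an edge of the cycle therefore preserves its minors on at most $h$ vertices.
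\qed
\end{proof}

The point of finding a whole cycle is that, for any given forest, we can delete an edge outside that forest.

\section{Kernels}
\label{sec:kernel}

In this section we prove the dichotomy for kernels. Suppose first that $K_{1,\ell}\notin\C$ for some $\ell\ge3$. A connected graph without a $K_{1,m}$ minor has no spanning tree with $m$ leaves, and is therefore a subdivision of a graph on $O(m)$ vertices~\cite{KW91}. Hence the following two rules can be applied in polynomial time.

\begin{redrule}
\label{rule:path}
If $G$ has a path on $k+h+3$ vertices that all have degree $2$ in $G$, contract an edge of this path.
\end{redrule}

\begin{redrule}
\label{rule:comp}
If $G$ has more than $k+h$ pairwise isomorphic components without a $K_{1,\ell}$ minor, delete one of them.
\end{redrule}

\begin{lemma}
\label{lem:safe}
Both rules produce an equivalent instance.
\end{lemma}

\begin{proof}
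Contracting an edge or deleting a component turns a yes-instance into a yes-instance. Conversely, let $S$ be a solution for the reduced graph $G'$, and suppose that $G/S$ contains a model of an excluded minor.

For Rule~\ref{rule:path}, the graph $G/S$ has a path on $h+3$ vertices of degree 2, and contracting any edge of this path gives a graph isomorphic to $G'/S$. The model either misses a vertex of the path or puts two consecutive vertices of it in one branch set. In both cases it survives the contraction of a suitable edge. For Rule~\ref{rule:comp}, at least $h$ copies of the deleted component are untouched by $S$. The model uses at most $h$ components, so it can be moved off the deleted one. In both cases $G'/S\notin\C$, a contradiction.
\qed
\end{proof}

The lower bound in the next theorem extends the reduction for trees in~\cite{HHLLP14}.

\begin{theorem}
\label{thm:kernel}
Let $\C$ be a proper minor-closed class. If some star is not in $\C$, then $\C$-{\sc Contraction} has a polynomial kernel. Otherwise it has no polynomial kernel, unless NP $\subseteq$ coNP/poly.
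\end{theorem}

\begin{proof}
Suppose that $K_{1,\ell}\notin\C$, and let $(G,k)$ be an instance with a solution $S$ to which neither rule applies. A connected set with $\ell+2k$ neighbors would have $\ell$ neighbors outside $V(S)$ and would yield a $K_{1,\ell}$ minor of $G/S$. So every component is a subdivision of a graph on $O(k)$ vertices, and has $O(k^3)$ vertices by Rule~\ref{rule:path}. At most $k$ components have a $K_{1,\ell}$ minor. The others are subdivisions of graphs of bounded size with paths of length $O(k)$, so they fall into $k^{O(1)}$ isomorphism classes. By Rule~\ref{rule:comp}, $G$ has $k^{O(1)}$ vertices. Larger reduced instances can be rejected.

Now suppose that $\C$ contains all stars. Let $j\ge1$ be the largest integer such that $K_{j,s}\in\C$ for all $s$. It exists because $K_{h,h}\notin\C$. Fix $s$ with $K_{j+1,s}\notin\C$. {\sc Set Cover} asks whether at most $t\le|U|$ members of a family $\mathcal F$ cover a universe $U$. Parameterized by $|U|$, it has no polynomial kernel unless NP $\subseteq$ coNP/poly~\cite{DLS14}. As it is NP-complete and our problem is in NP, it suffices to give a polynomial time reduction with $k=|U|^{O(1)}$.

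Let $A$ consist of vertices $z_1,\ldots,z_j$ and $(j+1)(t+1)$ copies of each element of $U$, and put $k=|A|-j+t$. For each $Z\in\mathcal F$, add a vertex adjacent to $z_1$ and to all copies of the elements of $Z$. For each subset of $A$ of size $j+1$, add $s+k$ \emph{guards} adjacent to exactly this subset. This completes the graph $G$.

Given a cover with at most $t$ sets, contract their vertices together with $z_1$ and all copies of elements into one vertex. This takes at most $k$ contractions. The result is a bipartite graph with $j$ vertices on one side, so it belongs to $\C$.

Conversely, let $S$ be a solution. Every edge has an end in $A$, so at most $k$ vertices outside $A$ lie in $V(S)$. If $j+1$ vertices of $A$ were in distinct witness sets, then $s$ of their guards would be untouched and $G/S$ would contain $K_{j+1,s}$. So $A$ meets at most $j$ witness sets, and consequently at most $t$ vertices outside $A$ lie in $V(S)$. Among the copies of any element, at most $j$ form a witness set on their own, and at most $t(j+1)$ are adjacent to a guard in $V(S)$. Hence some copy is joined by $S$ to the vertex of a set in $\mathcal F$. The at most $t$ sets used by $S$ therefore cover $U$.
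\qed
\end{proof}

\section{Merging vertices}
\label{sec:merge}

We turn to the algorithm. Throughout Sections~\ref{sec:merge}--\ref{sec:codes} we are given $G$, $k$, a set $X$ of at most $6k$ vertices such that $J=G-X$ belongs to $\C$, and a partition $\PP$ of $X$ into \emph{classes}. A solution \emph{respects} $\PP$ if each class lies in one of its witness sets. Let $\bG$ be obtained from $G$ by identifying each class to one vertex, and let $\bX$ be the set of these vertices. Edges of $G$ act on $\bG$ through their images. If $S$ respects $\PP$, then $G/S=\bG/S$.

Put $d=\delta+2$, $s=2^{\delta+3}d$ and $\kappa=2(\delta+s)$. A \emph{crowd} consists of a set $Y$ with $\bX\subseteq Y\subseteq V(\bG)$ and a family of at least $\kappa(|Y|+k)$ \emph{members}. The members are edges of $\bG[Y]$ and pairwise disjoint connected sets of $\bG-Y$. Each member has a \emph{trace}. For an edge this is its pair of ends, and for a connected set it is a non-empty set of at most $d$ of its neighbors in $Y$. We require the traces of size less than $d$ to be pairwise distinct.

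A connected set of $J$ is \emph{rich} if it has at least $d$ neighbors in $\bX$. Put $\rho=7\kappa k$. Any $\rho$ disjoint rich sets form a crowd with $Y=\bX$.

Each later step will either succeed or find a crowd. The next lemma shows that a crowd lets us make progress.

\begin{lemma}
\label{lem:merge}
There is a constant $\varepsilon>0$ with the following property. Given a crowd, one can compute in polynomial time a list of non-empty forests whose edges are pairs of vertices of $\bG$, with at most $r^2$ forests having $r$ edges for each $r$. For every solution that respects $\PP$, some forest in the list has at least an $\varepsilon$ fraction of its edges inside witness sets.
\end{lemma}

\begin{proof}
Let $M$ be the number of members. For each $y\in Y$, divide the members whose trace contains $y$ into \emph{batches} of size $s$, leaving fewer than $s$ over. There are at most $dM/s$ batches. Form a multigraph on $Y$ by adding, for each batch, all pairs from the union of its traces. It has at most $sd^3M$ edges.

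Fix a solution $S$ that respects $\PP$, and let $\mathcal W$ be the set of witness sets containing a vertex of $Y$. Discard the at most $2k$ connected sets of the crowd that meet $V(S)$. Build a graph $\Omega$ on $\mathcal W$ by going through the other members. If a trace meets two witness sets that are not yet adjacent in $\Omega$, join them and discard the member. Then $\Omega$ is a minor of $G/S$, so it is $\delta$-degenerate and at most $\delta|Y|$ further members are discarded.

For each remaining member, the witness sets meeting its trace form a clique of $\Omega$. Fix an ordering of $\Omega$ in which each vertex has at most $\delta$ later neighbors. Choose a vertex $y$ of the trace in the earliest witness set of the clique, and call the member \emph{lucky} in its batch for $y$, if it has one. The traces of all lucky members of a batch lie within $\delta+1$ witness sets.

At least $M-2k-(\delta+s)|Y|\ge M/2$ members are lucky. The batches with at most $2^{\delta+1}$ lucky members account for at most $M/4$ of them. So at least $M/(4s)$ batches have more. In such a batch the lucky traces cover at least $\delta+2$ vertices, because one of them has size $d$ or they are all distinct. Two of these vertices share a witness set. Hence at least a fraction $\varepsilon=1/(4s^2d^3)$ of the edges of the multigraph lie inside witness sets.

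To obtain the list, repeatedly take a maximal forest of the multigraph and remove as many copies of it as possible. The multigraph is a sum of copies of the listed forests, so one of them has the required fraction. When the maximal forest has $r$ edges, at most $r^2$ distinct pairs remain, and each step removes one of them entirely.
\qed
\end{proof}

\section{Reducing the treewidth}
\label{sec:tw}

The goal of this section is to delete edges until the treewidth is $O(k)$, in a way that does not affect an unknown solution. We first arrange $J$ in nested layers, and then use Lemma~\ref{lem:cycle} to create small cuts across some of the layers.

The layers come from the structure theorem of Robertson and Seymour. For a constant $a$, a graph is \emph{almost embeddable} if it is the union of a graph $G_0$, embedded in a surface of Euler genus at most $a$, and at most $a$ disjoint vortices of width at most $a$. The vortices are attached along the boundaries of disjoint closed discs whose interiors avoid $G_0$. The \emph{torso} of a bag in a tree decomposition is obtained by making its intersection with each adjacent bag a clique.

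\begin{proposition}[\cite{RS03,DHK05,GKR13}]
\label{prp:structure}
There is a constant $a$ such that, for every $K_h$-minor-free graph, one can compute in polynomial time a tree decomposition in which adjacent bags share at most $a$ vertices, and in which every torso is almost embeddable after deleting at most $a$ apex vertices. The apex vertices and the embeddings are computed as well.
\end{proposition}

We also use a theorem of Grohe~\cite{Grohe03}: for fixed $a$, a connected minor of an almost embeddable graph has treewidth at most linear in its diameter.

\begin{lemma}
\label{lem:layers}
There is a constant $b$ such that one can compute in polynomial time a rooted forest $T$, a connected set $L_u\subseteq V(J)$ for each node $u$ of $T$, and a forest $F\subseteq J$ with the following properties.
\begin{enumerate}
\item[(L1)] The sets of the roots are the components of $J$. The sets of the children of $u$ are disjoint subsets of $L_u$.
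\item[(L2)] If $v$ is a child of $u$, then apart from at most $b$ exceptional vertices, $N_J(L_v)$ lies in at most $b$ components of $F[L_u\setminus L_v]$.
\item[(L3)] For all $u$ and $q\ge1$, contracting $L_v$ for every node $v$ at distance $q$ below $u$ turns $J[L_u]$ into a graph of treewidth at most $bq$.
\end{enumerate}
\end{lemma}

\begin{proof}
Root the decomposition of Proposition~\ref{prp:structure}. For a node $t$, let $D_t$ be the set of vertices that occur only in the subtree at $t$. Replace $t$ by one copy for each component of $J[D_t]$, restricting the bag to the component and its neighbors. Now each $D_t$ is connected and has at most $a$ neighbors, and the new torsos are subgraphs of the old ones.

Let $A_t$ consist of $N_J(D_t)$ and the apex vertices of $t$. Let $H_t$ be the graph on the rest of the bag in which two vertices are adjacent if they are adjacent in $J$, or are both adjacent to $D_{t'}$ for some child $t'$. It is almost embeddable. By adding a trivial vortex and isolated auxiliary vertices, we may assume that there is at least one disc and that each disc has a vertex on its boundary.

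\smallskip\noindent\emph{Levels.}
A \emph{face} is a component of the surface minus $G_0$ and the discs. Let $\Sigma_0$ be the union of the discs, and obtain $\Sigma_{i+1}$ by adding to $\Sigma_i$ all closed faces that meet it. Vortex vertices have \emph{level} 0. Any other vertex of $H_t$ has as its level the least $i$ such that it lies in $\Sigma_i$. Levels of adjacent vertices differ by at most one. For $i\ge1$, the boundary of $\Sigma_i$ is a subgraph of $G_0$ whose vertices have level $i$.

The set $\Sigma_i$ has $O(1)$ components and the genus is bounded, so each component $\Omega$ of its complement has a boundary with $O(1)$ components. Indeed, all but $O(1)$ of the boundary curves of a slightly shrunk copy of $\Omega$ can be cut simultaneously without disconnecting the surface.

For a child $t'$, the neighbors of $D_{t'}$ in $H_t$ form a clique. We give all of $D_{t'}$ the least level in this clique, or level 0 if the clique is empty.

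The nodes of $T$ are the nodes $t$, with $L_t=D_t$, together with a \emph{$j$-node} of $t$ for each $j\ge0$ and each component of the subgraph of $J[D_t\setminus A_t]$ induced by the levels at least $2j$. The set of a $j$-node is that component. The $0$-nodes are children of $t$, and a $(j+1)$-node is a child of the $j$-node containing it. A child $t'$ of $t$ becomes a child of the $j$-node containing $D_{t'}$, where $D_{t'}$ has level $2j$ or $2j+1$. This gives (L1).

Call a component of the subgraph induced by two levels $2j$ and $2j+1$ a \emph{stratum}. The strata, over all $t$, form a laminar family of connected sets. So we can choose a forest $F$ that contains a spanning tree of each.

\smallskip\noindent\emph{Proof of (L2).}
The set of a node $t$ or of a $0$-node has at most $2a$ neighbors. Let $v$ be a $j$-node of $t$ with $j\ge1$, and declare the vertices of $A_t$ exceptional. The vertices of $L_v$ in $H_t$ form a connected subgraph of $G_0$, which lies in one component $\Omega$ of the complement of $\Sigma_{2j-1}$. Every other neighbor of $L_v$ lies on the boundary of $\Omega$, or in a set $D_{t'}$ of level $2j-1$ that is adjacent to this boundary. Each edge of the boundary is an edge of $J$, or has both ends adjacent to a set $D_{t'}$ of level $2j-2$ or $2j-1$. So these neighbors lie in $O(1)$ strata with levels $2j-2$ and $2j-1$. These strata are contained in $L_u\setminus L_v$.

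\smallskip\noindent\emph{Proof of (L3).}
The contracted graph is a subgraph of a clique-sum of graphs of two kinds. The first kind has bounded size. The second kind arises, up to $2a$ extra vertices, from some $H_t$ by deleting the levels below some $i$ and contracting connected subgraphs that cover the levels from some $i'\le i+2q$ on. Each contracted subgraph contains a vertex of level $i'$ or becomes an isolated vertex.

Add to $H_t$ a center in each vortex, adjacent to all of its vertices, and a vertex in each face, adjacent to all vertices on the face. The graph remains almost embeddable, for a slightly larger constant. Every vertex of positive level is now within distance two of the preceding level. Contract the levels below $i$, with their adjacent face vertices, into the centers. Then each non-isolated vertex of our graph is within distance $O(q)$ of one of $O(1)$ centers. By Grohe's theorem, the treewidth is $O(q)$.
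\qed
\end{proof}

We now fix some constants. Let $r$ be given by Lemma~\ref{lem:cycle} for sets of $a_0+2bd$ vertices. Let $w$ be an integer upper bound on the width in Proposition~\ref{prp:walls} for this $r$ and $M=4b+1$. Put
\[
z=a_0+1,\qquad \lambda_1=2w+4,\qquad \lambda=\lambda_1+2z,\qquad g=b\lambda+\lambda_1b^\lambda .
\]
A \emph{region} is a set $R(u,v)=L_u\setminus L_v$, where $v$ is at distance $\lambda$ below $u$. It is \emph{overloaded} if it has at least $2bd$ neighbors in $\bX$. Every component of a region contains a neighbor of $L_v$, so by (L2) there are at most $2b$ components. Hence an overloaded region contains a rich set.

\begin{lemma}
\label{lem:cut}
Given $\Phi\subseteq V(J)$, one can in polynomial time delete edges of $\bG[\Phi]$ so that the resulting graph $G'$ is equivalent to $\bG$ with boundary $V(\bG)\setminus\Phi$, and so that the following holds for $J'=G'-\bX$. For every region $R(u,v)\subseteq\Phi$ that is not overloaded, some set of at most $g$ vertices meets all paths of $J'$ from $L_v$ to $V(J)\setminus L_u$.
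\end{lemma}

\begin{proof}
We never delete an edge of $F$. Consider such a region, with the path $u=u_0,u_1,\ldots,u_\lambda=v$ in $T$, and write $L_i=L_{u_i}$. For $i\ge1$, \emph{layer} $i$ consists of the at most $b$ connected sets in $L_{i-1}\setminus L_i$ that (L2) provides. Let $R'=L_z\setminus L_{\lambda-z}$, and apply Proposition~\ref{prp:walls} to the current graph $J'$ and its subgraph $J'[R']$.

Suppose that we obtain a set $A$ and $4b+1$ walls. Since $|A|<z$, some layer $i\le z$ and some layer $j>\lambda-z$ avoid $A$. These layers also avoid $R'$, so each of their at most $2b$ connected sets meets at most one compass. The same is true of their at most $2b$ exceptional vertices. Hence some compass $K$ avoids $N_J(L_i)$ and $N_J(L_j)$. It is connected and meets $R'$, so $K\subseteq L_i\setminus L_j\subseteq R(u,v)$. In particular, $K$ has fewer than $2bd$ neighbors in $\bX$. We add these neighbors to $A$, apply Lemma~\ref{lem:cycle}, and delete an edge of the cycle that is not in $F$.

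We repeat this until $J'[R']$ has treewidth at most $w$ for every region under consideration. Suppose that there are then more than $g$ disjoint paths from $L_\lambda$ to $V(J)\setminus L_0$. Discard the at most $b\lambda$ paths that contain an exceptional vertex of some layer. Each remaining path has a subpath in $R'$ that meets all $\lambda_1$ layers $i$ with $z<i\le\lambda-z$. Some $\lambda_1$ of these subpaths meet the same connected set in each of these layers. Pair these subpaths with these connected sets. The unions of the pairs form a bramble in $J'[R']$ in which each vertex lies in at most two sets. Its order is at least $\lambda_1/2=w+2$, a contradiction. Menger's theorem completes the proof.
\qed
\end{proof}

It remains to choose $\Phi$ so that it misses the solution. A \emph{rectangle} in $[m]^D$ is a product of $D$ subsets of $[m]$. Linial, Luby, Saks and Zuckerman~\cite{LLSZ97} construct, in time polynomial in $mD/\eta$, a subset of $[m]^D$ that meets every rectangle of density at least $\eta$.

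\begin{lemma}
\label{lem:tw}
In polynomial time one can compute either a crowd or a list of pairs $(G',\Phi)$ with the following properties. In each pair, $\Phi\subseteq V(J)$, and $G'$ arises from $\bG$ by deleting edges of $\bG[\Phi]$. The graph $G'$ is equivalent to $\bG$ with boundary $V(\bG)\setminus\Phi$ and has treewidth $O(k)$. Every set of at most $2k$ vertices of $J$ is disjoint from $\Phi$ for some pair.
\end{lemma}

\begin{proof}
The \emph{home} of a vertex is the deepest node whose set contains it. The region $R(u,v)$ consists of the vertices whose home lies in the subtree at $u$ but not in the subtree at $v$. We say that the region \emph{contains} these nodes.

Repeatedly take an overloaded region $R(u,v)$ that contains no marked node, with $u$ as deep as possible, and mark $u$. The selected regions are disjoint. If there are $\rho$ of them, we output a crowd. Otherwise fewer than $\rho$ nodes are marked, and every overloaded region contains a marked node.

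Put $\mu=\rho+2k$ and $p=4\mu$. For an \emph{offset} $j\in\{0,\ldots,p-1\}$, a \emph{band node} is a node whose depth is $j\lambda$ modulo $p\lambda$ and that has a descendant at distance $\lambda$. A \emph{choice} consists of an offset and one such descendant $v(u)$ for each band node $u$. We discard the choice if some $R(u,v(u))$ is overloaded. Otherwise we let $\Phi$ be the union of these regions and compute $G'$ by Lemma~\ref{lem:cut}.

\smallskip\noindent\emph{The treewidth is $O(k)$.}
Put $q=(p+2)\lambda$. Every descending path of length $q$ in $T$ contains a band node $u$, followed by nodes $u'$ and $u''$ at distances $\lambda$ and $2\lambda$ from $u$. If $u'=v(u)$, then $R(u,u')$ is a chosen region. Otherwise $R(u',u'')$ is contained in a chosen region. So whenever $v$ is at distance $q$ below $x$, some set $Z_v$ of at most $g$ vertices meets all paths of $J'$ from $L_v$ to $V(J)\setminus L_x$.

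Suppose that $J'$ has a bramble of order greater than $\theta=g(b(q+1)+2)$. For $|Z|\le\theta$, let $f(Z)$ be the component of $J'-Z$ that contains a member of the bramble. Choose a deepest node $u$ such that $f(Z_0)\subseteq L_u$ for some $Z_0$ with $|Z_0|\le g$. Some root qualifies, with $Z_0=\emptyset$. If $v$ is at distance $q+1$ below $u$, then $f(Z_v)$ avoids $L_v$, since otherwise it would be contained in the set of a child of $u$.

Let $J^*$ be the graph in (L3) for $u$ and $q+1$. Given a set $Y$ of at most $b(q+1)+1$ vertices of $J^*$, let $Z$ consist of $Z_0$, the uncontracted vertices in $Y$, and $Z_v$ for each contracted set $L_v$ in $Y$. Then $|Z|\le\theta$, and the image of $f(Z)$ in $J^*$ is a connected set that avoids $Y$. These images form a bramble of order greater than $b(q+1)+1$, contradicting (L3). So $J'$ has treewidth less than $\theta=O(k)$, and adding $\bX$ keeps the treewidth $O(k)$.

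\smallskip\noindent\emph{Polynomially many choices suffice.}
Let $\tau$ be the number of nodes of $T$, and let $\omega(u)$ be the number of nodes in the subtree at $u$. Give each band node $u$ a symbol from $[\tau^2]$, and let at least $\tau^2\omega(v)/\omega(u)$ symbols select each candidate $v$ for $v(u)$. Rounding up is possible because these $\omega(v)$ sum to at most $\omega(u)-1$. We try every offset, combined with every point of a set that meets all rectangles of density at least $1/\tau$.

Let $P$ be a set of at most $2k$ vertices. For the analysis, also mark their homes, and let $T'$ be the union of the paths from the roots to the at most $\mu$ marked nodes. At most $2\mu$ nodes of $T'$ are marked or have two or more children in $T'$. Call an offset $j$ \emph{clean} if none of these nodes has its depth in $\{j\lambda,\ldots,j\lambda+\lambda-1\}$ modulo $p\lambda$. At least $2\mu$ offsets are clean.

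For a clean offset, each band node $u$ in $T'$ has a unique descendant $v$ in $T'$ at distance $\lambda$, and $R(u,v)$ contains no marked node. If $v(u)=v$ for all these $u$, then no chosen region contains a marked node. The choice is then not discarded, and $P\cap\Phi=\emptyset$. This condition defines a rectangle of density at least the product of the ratios $\omega(v)/\omega(u)$.

Along one path from a root to a marked node, the ratios of all offsets together multiply to at least $1/\tau$, by telescoping. So the product of the densities of all clean offsets is at least $\tau^{-\mu}$. One of these densities is at least $1/\tau$, and we try a point of that rectangle.
\qed
\end{proof}

\section{Encoding partial solutions}
\label{sec:codes}

In this section, $\Gamma$ is a subgraph of $\bG$ and $B$ is a set of $O(k)$ vertices with $\bX\subseteq B\subseteq V(\Gamma)$. We show that $O(k)$ bits suffice to describe $\Gamma/S$ up to equivalence, for any set $S$ of at most $k$ edges.

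The first step divides $\Gamma$ into zones that do not depend on $S$. Every rich set contains a rich tree of maximum degree at most $d$, namely a minimal subtree with $d$ neighbors in $\bX$. Let $\Q$ be a family of fewer than $\rho$ disjoint trees of this kind in $\Gamma-B$.

\begin{lemma}
\label{lem:zones}
In polynomial time one can compute either a crowd, or a set $Y_0\supseteq B$ and a partition of $V(\Gamma)\setminus Y_0$ into $O(k)$ zones with the following properties.
\begin{enumerate}
\item[(Z1)] The graph $\Gamma[Y_0]$ has $O(k)$ vertices and edges. Each zone has $O(1)$ neighbors in $Y_0$ and is adjacent to $O(1)$ other zones.
\item[(Z2)] Some zones, called cores, are connected. The other zones are pairwise non-adjacent.
\item[(Z3)] The trees of $\Q$ are covered by $Y_0$ and the cores, and each core meets at most one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d_1=d+4\delta$ and $\Delta=d_1^2(d+16\delta d_1)$. We maintain a family of disjoint \emph{parts}. A part is a single vertex of $Y_0$, or a \emph{core}, which is a tree of maximum degree at most $d_1$. Initially $Y_0=B$ and the cores are the trees of $\Q$.

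A \emph{link} is a component of $\Gamma$ minus all parts, or an edge between two parts. Its \emph{contacts} are the parts to which it is attached. For a subset $U$ of a core $Z$, the \emph{reach} of $U$ is the number of parts other than $Z$ that are contacts of links attached to $U$. As long as possible, we perform the first of the following operations that applies.
\begin{enumerate}
\item If a link has at least $d_1$ contacts, take a minimal tree in it that is adjacent to $d_1$ of them, and make it a core.
\item If a vertex of a core has reach at least $\Delta$, move it to $Y_0$ and mark it. The at most $d_1$ remaining subtrees become cores.
\item If a core has reach at least $(d_1+2)\Delta$, split it into two subtrees of reach at least $\Delta$ each, and mark both.
\end{enumerate}
For operation~3, root the core and cut off the subtree at a deepest vertex whose subtree has reach at least $\Delta$. That subtree has reach less than $(d_1+1)\Delta$, so the rest has reach at least $\Delta$. A core loses its mark when it is split by operation~2 or~3. The process ends after $O(n)$ operations.

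We bound the final number $m$ of parts. Let $n_1$ count the applications of operation~1, and let $n_2$ count the marked parts at the end. Operations~2 and~3 each increase the number of marked cores plus twice the number of marked vertices of $Y_0$. So they are applied at most $2n_2$ times, and
\[
m\le|B|+\rho+n_1+2d_1n_2 .
\]

If $\rho$ of the trees created by operation~1 are rich, we have a crowd. Each tree that is not rich adds at least $4\delta$ edges to the adjacency graph of the parts outside $\bX$. This graph is a minor of $J$, and no operation decreases its number of edges. So we may assume that $n_1\le\rho+m/4$.

When a part is marked, all links have fewer than $d_1$ contacts. We can therefore greedily give the part a list of $\Delta/d_1$ links attached to it, and assign to each a different contact other than the part itself. Such a list can be maintained as long as the part exists. If an assigned contact is split, we pass to a piece that is still a contact of the link. If a core is created inside a listed link, we pass to a link inside the old one that joins our part to the new core, and assign the new core to it.

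At the end, each link is in fewer than $d_1$ lists. By Hall's theorem, each marked part can be given $\Delta/d_1^2$ links from its list so that no link is used twice. Enlarge each marked part by its links. The parts remain disjoint and connected, and each marked part is adjacent to at least $d+16\delta d_1$ others. If $\rho$ enlarged parts are rich, we have a crowd. Otherwise, counting edges in a minor of $J$ gives $16\delta d_1(n_2-\rho)\le2\delta m$, that is, $2d_1n_2\le2d_1\rho+m/4$. Together these inequalities give $m=O(k)$.

The zones are the cores and, for each set of parts, the union of the components that have exactly these contacts. Cores have bounded reach and links have boundedly many contacts. So the bounds on each zone in (Z1) hold, and only $O(k)$ contact sets include a core. Choose one link for each non-empty contact set within $Y_0$. If there are $\kappa(|Y_0|+k)$ such links, they form a crowd, with traces truncated to size $d$. Otherwise there are $O(k)$ zones and $O(k)$ edges in $\Gamma[Y_0]$. Properties (Z2) and (Z3) hold by construction.
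\qed
\end{proof}

We use one more known fact. Since $K_h$-minor-free graphs have small separators~\cite{AST90}, such a graph on $m$ vertices can be encoded in polynomial time with $O(m)$ bits, from which a copy with renumbered vertices can be recovered~\cite{BBK03}.

\begin{lemma}
\label{lem:codes}
Given a list of sets of at most $k$ edges of $\Gamma$, one can compute, in time polynomial in $n$ and in the length of the list, either a crowd or a code of $O(k)$ bits for each set. If $S$ and $S'$ have the same code, then $\Gamma/S$ and $\Gamma/S'$ are equivalent with boundary $B$, and $S$ and $S'$ identify the same pairs of vertices of $B$.
\end{lemma}

\begin{proof}
We start with $\Q=\emptyset$ and apply Lemma~\ref{lem:zones}. The procedure below may find a larger family $\Q$, in which case we start again for the whole list. If $\Q$ reaches size $\rho$, we have a crowd. So all final codes refer to the same zones. Fix a spanning tree of each core.

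Consider a set $S$ in the list. We maintain a subgraph $\Gamma'$ of $\Gamma$ that contains the fixed trees, and a vertex set $Y$. Initially $\Gamma'=\Gamma$, and $Y$ consists of $Y_0$, $V(S)$ and one vertex of each core. Write $Y_1=Y\setminus Y_0$.

Let $D$ be a union of components of $\Gamma'-Y$, each with a neighbor in $Y_1$. Put $\partial D=N_{\Gamma'}(D)\cap Y_1$ and $t=|\partial D|$. Every core that meets $D$ contains a vertex of $\partial D$, because its tree is intact and meets $Y$. So $D$ meets at most $t$ cores. By (Z2), every other zone that meets $D$ is equal or adjacent to the zone of a vertex of $\partial D$. By (Z1), $D$ meets $O(t)$ zones, and $|N_{\Gamma'}(D)|\le c_1t$ for a constant $c_1$.

\smallskip\noindent\emph{Decomposing the graph.}
We process such sets $D$ recursively, starting with the union of all components that have a neighbor in $Y_1$. We stop when $t$ is at most a sufficiently large constant $t_0$. Otherwise we apply Proposition~\ref{prp:walls} to $\Gamma'-\bX$ and its subgraph $\Gamma'[D\cup\partial D]$. Here $M=(c_1+1)t+1$, and $r$ is given by Lemma~\ref{lem:cycle} for sets of $a_0+d$ vertices.

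Suppose that we obtain walls. At least $t+1$ of their compasses avoid $N_{\Gamma'}(D)$ and hence lie in $D$. If all of these are rich, we use them to replace the trees of $\Q$ that meet $D$. By (Z3) there are at most $t$ such trees, so $\Q$ grows. If one of the compasses is not rich, we add its neighbors in $\bX$ to the set $A$ and apply Lemma~\ref{lem:cycle}. We delete an edge of the cycle that is in none of the fixed trees, and repeat. This preserves equivalence with boundary $B\cup V(S)$.

Eventually we obtain a tree decomposition of width $O(\sqrt t)$. It yields a separator $Z$ of size at most $c_2\sqrt t$ that splits the rest of $D\cup\partial D$ into two non-adjacent sides, each with at most $2t/3$ vertices of $\partial D$. We add $Z$ to $Y$ and recurse on the two sides of $D$, ignoring components without a neighbor in $Y_1$. The maximum number $f(t)$ of vertices added to $Y$ satisfies
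\[
f(t)\le f(t_1+c_2\sqrt t)+f(t_2+c_2\sqrt t)+c_2\sqrt t
\]
for some $t_1+t_2=t$ with $t_1,t_2\le2t/3$. For large $t_0$, this standard recurrence gives $f(t)=O(t)$. So at the end $|Y|=O(k)$, and every component of $\Gamma'-Y$ has at most $t_0$ neighbors in $Y_1$. A component with no such neighbor meets no core and lies in a single zone. Thus every component meets $O(1)$ zones and has $O(1)$ neighbors.

Call $U\subseteq Y$ \emph{active} if it is an edge of $\Gamma'$ or the neighborhood of a component of $\Gamma'-Y$. The \emph{piece} of $U$ is the graph with boundary $U$ formed by this edge, if it exists, and by all these components with their edges to $U$. If the edge is in $S$, we contract it. Since $V(S)\subseteq Y$, gluing the pieces along $Y$ gives $\Gamma'/S$, which is equivalent to $\Gamma/S$ with boundary $B$. It therefore suffices to encode the active sets and the types of their pieces, up to renaming the vertices of $Y_1$. Each type takes $O(1)$ bits.

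\smallskip\noindent\emph{Writing the code.}
An active subset of $Y_0$ is an edge of $\Gamma[Y_0]$ or a subset of the neighborhood of a zone. There are $O(k)$ such candidates, and they do not depend on $S$. For each, we record the type of its piece or that it is inactive.

Now let $U$ be an active set that meets $Y_1$. The set $U\cap Y_1$, together with the corresponding component if there is one, is connected in $\Gamma-Y_0$ and meets $O(1)$ zones. By (Z1), once we know the zone of one vertex of $U\cap Y_1$, there are only $O(1)$ possibilities for the zones of the others and for the set $U\cap Y_0$.

Let $I$ be the incidence graph between $Y_1$ and the distinct non-empty sets $U\cap Y_1$. It arises from a minor of $J$ by subdividing edges and adding pendant vertices, so it is $K_h$-minor-free. It also has $O(k)$ vertices. Indeed, as in the proof of Lemma~\ref{lem:merge}, each set either contributes a new edge to a $\delta$-degenerate graph on $Y_1$ or is a clique of that graph, and there are at most $2^\delta|Y_1|$ non-empty cliques.

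Choose a root in $Y_1$ for each component of $I$, and sort the components by the zones of their roots. We record the following:
\begin{itemize}
\item the number of roots in each zone, in unary;
\item each component as an unlabeled rooted graph, using~\cite{BBK03};
\item the zones of the other vertices of $Y_1$, in the order of a search from the roots, with $O(1)$ bits per vertex;
\item for each set $U\cap Y_1$ and each of the $O(1)$ possibilities for $U\cap Y_0$, the type of the piece or that the set is inactive.
\end{itemize}
This takes $O(k)$ bits and determines the required information.
\qed
\end{proof}

\section{The algorithm}
\label{sec:alg}

The codes describe partial solutions in $\bG$, where each class is a single vertex. We must also ensure that the solution really connects each class in $G$. For this we use the rank-based approach of Bodlaender et al. Below, $\vee$ denotes the join of two partitions.

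\begin{proposition}[\cite{BCKN15}]
\label{prp:rank}
Given a list of weighted partitions of a set $U$, one can compute a sublist of at most $2^{|U|}$ partitions, in time polynomial in $2^{|U|}$ and the input size, with the following property. If $\pi$ is in the list, $\sigma$ is any partition, and $\pi\vee\sigma$ has one block, then the sublist contains a partition $\pi'$ of no greater weight such that $\pi'\vee\sigma$ has one block.
\end{proposition}

\begin{lemma}
\label{lem:dp}
Given $G$, $k$, $X$ and $\PP$ as in Section~\ref{sec:merge}, one can in time $2^{O(k)}n^{O(1)}$ find a crowd, find a solution, or conclude that no solution respects $\PP$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:tw}. Unless it returns a crowd, consider each pair $(G',\Phi)$ in turn. Call a set $S$ of at most $k$ edges of $G$ \emph{valid} if $V(S)\cap\Phi=\emptyset$, each class lies in a witness set of $S$, and $G'/S\in\C$. By the equivalence in Lemma~\ref{lem:tw}, the valid sets are exactly the solutions that respect $\PP$ and avoid $\Phi$. Every solution that respects $\PP$ is valid for some pair.

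Compute a rooted binary tree decomposition of $G'$ of width $O(k)$ with $\bX$ in every bag. Assign each edge of $G$ that was not deleted to a node whose bag contains the images of its ends. By duplicating nodes, we may assume that each node receives at most one edge. For a node $t$, let $B_t$ be its bag and let $B_t^*\subseteq V(G)$ be the preimage of $B_t$. Let $E_t$ be the set of edges assigned to the subtree at $t$, and let $\Gamma_t$ be the subgraph of $G'$ formed by their images and the bags of this subtree.

We compute, from the leaves upward, a family $\mathcal S_t$ of $2^{O(k)}$ subsets of $E_t$ with the following property: for every valid $S$, some $S'\in\mathcal S_t$ with $|S'|\le|S\cap E_t|$ makes $S'\cup(S\setminus E_t)$ valid.

Take all unions of one set from each child, with or without the edge assigned to $t$, and keep those that have size at most $k$ and avoid $\Phi$. This list has size $2^{O(k)}$, and it has the property, as we can replace the parts of $S$ in the children one at a time. Apply Lemma~\ref{lem:codes} to the images of these sets, with $\Gamma=\Gamma_t$ and $B=B_t$, and stop if it returns a crowd. For a set $S$, let $\pi(S)$ be the partition of $B_t^*$ by the witness sets of $S$ in $G$. Within each group of sets that share a code, apply Proposition~\ref{prp:rank} to the partitions $\pi(S)$ with weights $|S|$. The remaining $2^{O(k)}$ sets form $\mathcal S_t$.

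To see that the property survives, let $S_1$ be in the list, and suppose that $S_1\cup S_0$ is valid with $S_0\cap E_t=\emptyset$. Put $\pi=\pi(S_1)\vee\pi(S_0)$. Choose a representative in each block of $\pi$, and obtain $\sigma$ from $\pi(S_0)$ by merging the blocks that contain representatives. Then $\pi(S_1)\vee\sigma$ has one block. So $\mathcal S_t$ contains a set $S_2$ with the same code as $S_1$ such that $|S_2|\le|S_1|$ and $\pi(S_2)\vee\sigma$ has one block.

Since the codes agree, $G'/(S_2\cup S_0)\in\C$, and $S_2\cup S_0$ induces the same partition of $B_t$ in $\bG$ as $S_1\cup S_0$. The preimage of that partition is $\pi$, because $S_1\cup S_0$ connects each class. Hence $\pi(S_2)\vee\pi(S_0)$ refines $\pi$. Each of its blocks contains a representative, so it equals $\pi$. Thus $S_2\cup S_0$ connects each class and is valid.

At the root, we test whether any set in the family is a solution.
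\qed
\end{proof}

We finish with iterative compression~\cite{RSV04}, applied to contractions as in~\cite{HHLP13}.

\begin{theorem}
\label{thm:main}
For every minor-closed class $\C$, the problem $\C$-{\sc Contraction} can be solved deterministically in time $2^{O(k)}n^{O(1)}$.
\end{theorem}

\begin{proof}
The problem is trivial if $\C$ is empty or contains all graphs. Otherwise, let $e_1,\ldots,e_m$ be the edges of a maximal forest of the input graph $G$, and put $G_i=G/\{e_{i+1},\ldots,e_m\}$. If $G$ has a solution, then so does every $G_i$. The graph $G_0$ has no edges and is handled by a membership test. A solution for $G_{i-1}$, together with $e_i$, gives at most $k+1$ edges whose contraction takes $G_i$ into $\C$. Deleting their ends also takes $G_i$ into $\C$. So it suffices to find a solution, if one exists, when we are given a set $X$ with $|X|\le2k+2$ and $G-X\in\C$.

Start with the partition $\PP$ of $X$ into single vertices, which every solution respects, and apply Lemma~\ref{lem:dp}. If it finds a crowd, apply Lemma~\ref{lem:merge}. Branch over every listed forest, say with $r$ edges, and over every set of $j=\lceil\varepsilon r\rceil$ of its edges. In each branch, add the ends of these edges to $X$ where necessary, merge the classes that the edges join, and recurse. A solution that respects $\PP$ also respects the new partition in at least one branch.

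The chosen edges form a forest, so the branch decreases $|V(\bG)|$ by exactly $j$. If some solution respects the partition, then $|V(G)|-|V(\bG)|\le k$, so we abandon any branch in which the total decrease exceeds $k$. In particular, $|X|\le4k+2\le6k$ throughout. The number of branches with a given $j$ is at most $\sum_{r\le j/\varepsilon}r^22^r\le c^j$ for a constant $c$. Along any path of the search tree, the values of $j$ sum to at most $k$. So the tree has $2^{O(k)}$ nodes, and each takes time $2^{O(k)}n^{O(1)}$.
\qed
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

The single-exponential running time known for paths and trees holds for every minor-closed class, and the difference between their kernels is explained by stars alone. Our algorithm relies on the graph minors machinery, so its constants are very large. We have also made no attempt to match the quadratic dependence on $n$ in~\cite{MST25}.

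The following reduction justifies the claim that contraction includes vertex deletion. Let $\C^+$ be the minor-closed class of graphs that are at most one vertex deletion away from $\C$, and let $G^+$ be $G$ with a universal vertex $u$ added. If deleting $k$ vertices takes $G$ into $\C$, then contracting them into $u$ takes $G^+$ into $\C^+$. Conversely, suppose that $G^+/S\in\C^+$ with $|S|\le k$. The witness set of $u$ is a universal vertex of $G^+/S$, so deleting it leaves a graph in $\C$. Keeping one vertex from every other witness set deletes at most $k$ vertices of $G$ and leaves a subgraph of that graph.

The kernel of Theorem~\ref{thm:kernel} has $O(k^3)$ vertices on connected inputs, and it would be interesting to know whether $O(k)$ vertices always suffice, as they do for paths. A more substantial question concerns approximation. The kernel lower bound uses {\sc Set Cover}, but the cost of connecting the elements already exceeds the size of the cover, so it does not rule out a constant approximation ratio. Does $\C$-{\sc Contraction} have a polynomial time constant-factor approximation for every minor-closed class $\C$?

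\begin{thebibliography}{99}

\bibitem{AKST21} A. Agrawal, L. Kanesh, S. Saurabh, P. Tale. Paths to trees and cacti. Theor. Comput. Sci. 860, 2021.

\bibitem{AST19} A. Agrawal, S. Saurabh, P. Tale. On the parameterized complexity of contraction to generalization of trees. Theory Comput. Syst. 63, 2019.

\bibitem{AST90} N. Alon, P. Seymour, R. Thomas. A separator theorem for nonplanar graphs. J. Amer. Math. Soc. 3, 1990.

\bibitem{AH83} T. Asano, T. Hirata. Edge-contraction problems. J. Comput. Syst. Sci. 26, 1983.

\bibitem{Baker94} B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. J. ACM 41, 1994.

\bibitem{BST23} J. Baste, I. Sau, D. M. Thilikos. Hitting minors on bounded treewidth graphs. IV. An optimal algorithm. SIAM J. Comput. 52, 2023. arXiv:1907.04442.

\bibitem{BGHP14} R. Belmonte, P. A. Golovach, P. van 't Hof, D. Paulusma. Parameterized complexity of three edge contraction problems with degree constraints. Acta Inform. 51, 2014.

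\bibitem{BBK03} D. K. Blandford, G. E. Blelloch, I. A. Kash. Compact representations of separable graphs. SODA 2003.

\bibitem{BCKN15} H. L. Bodlaender, M. Cygan, S. Kratsch, J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. Inf. Comput. 243, 2015.

\bibitem{BFLPST16} H. L. Bodlaender, F. V. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh, D. M. Thilikos. (Meta) Kernelization. J. ACM 63, 2016.

\bibitem{CG13} L. Cai, C. Guo. Contracting few edges to remove forbidden induced subgraphs. IPEC 2013.

\bibitem{DH08} E. D. Demaine, M. Hajiaghayi. Linearity of grid minors in treewidth with applications through bidimensionality. Combinatorica 28, 2008.

\bibitem{DHK05} E. D. Demaine, M. Hajiaghayi, K. Kawarabayashi. Algorithmic graph minor theory: decomposition, approximation, and coloring. FOCS 2005.

\bibitem{DLS14} M. Dom, D. Lokshtanov, S. Saurabh. Kernelization lower bounds through colors and IDs. ACM Trans. Algorithms 11, 2014.

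\bibitem{GHP13} P. A. Golovach, P. van 't Hof, D. Paulusma. Obtaining planarity by contracting few edges. Theor. Comput. Sci. 476, 2013.

\bibitem{Grohe03} M. Grohe. Local tree-width, excluded minors, and approximation algorithms. Combinatorica 23, 2003.

\bibitem{GKMW11} M. Grohe, K. Kawarabayashi, D. Marx, P. Wollan. Finding topological subgraphs is fixed-parameter tractable. STOC 2011.

\bibitem{GKR13} M. Grohe, K. Kawarabayashi, B. Reed. A simple algorithm for the graph minor decomposition: logic meets structural graph theory. SODA 2013.

\bibitem{HHLLP14} P. Heggernes, P. van 't Hof, B. L\'ev\^eque, D. Lokshtanov, C. Paul. Contracting graphs to paths and trees. Algorithmica 68, 2014. arXiv:1104.3677.

\bibitem{HHLP13} P. Heggernes, P. van 't Hof, D. Lokshtanov, C. Paul. Obtaining a bipartite graph by contracting few edges. SIAM J. Discrete Math. 27, 2013.

\bibitem{JLS14} B. M. P. Jansen, D. Lokshtanov, S. Saurabh. A near-optimal planarization algorithm. SODA 2014.

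\bibitem{KTW18} K. Kawarabayashi, R. Thomas, P. Wollan. A new proof of the flat wall theorem. J. Comb. Theory B 129, 2018.

\bibitem{KW91} D. J. Kleitman, D. B. West. Spanning trees with many leaves. SIAM J. Discrete Math. 4, 1991.

\bibitem{KMT23} R. Krithika, P. Misra, P. Tale. A single exponential-time FPT algorithm for cactus contraction. Theor. Comput. Sci. 954, 2023.

\bibitem{LLSZ97} N. Linial, M. Luby, M. Saks, D. Zuckerman. Efficient construction of a small hitting set for combinatorial rectangles in high dimension. Combinatorica 17, 1997.

\bibitem{LMS13} D. Lokshtanov, N. Misra, S. Saurabh. On the hardness of eliminating small induced subgraphs by contracting edges. IPEC 2013.

\bibitem{MST25} L. Morelle, I. Sau, D. M. Thilikos. Graph modification of bounded size to minor-closed classes as fast as vertex deletion. ESA 2025. arXiv:2504.16803.

\bibitem{RSV04} B. Reed, K. Smith, A. Vetta. Finding odd cycle transversals. Oper. Res. Lett. 32, 2004.

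\bibitem{RS95} N. Robertson, P. D. Seymour. Graph minors. XIII. The disjoint paths problem. J. Comb. Theory B 63, 1995.

\bibitem{RS03} N. Robertson, P. D. Seymour. Graph minors. XVI. Excluding a non-planar graph. J. Comb. Theory B 89, 2003.

\bibitem{RS04} N. Robertson, P. D. Seymour. Graph minors. XX. Wagner's conjecture. J. Comb. Theory B 92, 2004.

\bibitem{SST24} I. Sau, G. Stamoulis, D. M. Thilikos. A more accurate view of the Flat Wall Theorem. J. Graph Theory 107, 2024. arXiv:2102.06463.

\bibitem{ST93} P. D. Seymour, R. Thomas. Graph searching and a min-max theorem for tree-width. J. Comb. Theory B 58, 1993.

\end{thebibliography}

\end{document}
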